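\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[linktocpage=true]{hyperref}

\newcommand\la{\lambda}
\newcommand\ka{\varkappa}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\ph{\varphi}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\GT{\mathrm{GT}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\arabic*),leftmargin=5ex}

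\title{Semifinite characters of the unitary group of a stable AF-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all characters, finite and semifinite, of the inductive limit unitary group of an arbitrary stable AF-algebra $A$. Every traceable factor representation of this group is the tensor product of a finite factor representation and of Schur functors of traceable factor representations of $A$ and their conjugates. We list these products without repetitions and give a formula for their traces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An AF-algebra $A$ is the closure of an increasing sequence of finite-dimensional $C^*$-algebras $A_n$. By its unitary group we mean the inductive limit $U(A)=\varinjlim U(A_n)$ with respect to the embeddings $u\mapsto u+1_{A_{n+1}}-1_{A_n}$. Throughout the paper $A$ is \textit{stable}, that is, $A\cong A\otimes\KK$, where $\KK$ is the algebra of compact operators. For $A=\KK$ we get the group $U(\infty)$, and for $A=B\otimes\KK$ we get the infinite unitary group with entries in an arbitrary AF-algebra $B$.

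A factor representation of $U(A)$ is \textit{traceable} if the factor is semifinite and some minimal projection of the convolution algebra of some $U(A_n)$ has finite non-zero trace. This is the usual notion for the $C^*$-algebra that \c S. Str\u atil\u a and D. Voiculescu attach to an inductive limit of compact groups \cite{SV75}. The trace is the \textit{character} of the representation. We call it \textit{finite} or \textit{semifinite} according to whether its value at the identity is finite or infinite. Since the groups $U(A)$ are not of type I in general, the list of characters is the natural substitute for their unitary dual.

The finite characters of $U(\infty)$ were constructed by Voiculescu \cite{Voi76}. Completeness of his list was established by A. M. Vershik and S. V. Kerov \cite{VK82} and by R. P. Boyer \cite{Boy83}, and is equivalent to a theorem of A. Edrei \cite{Edr53}. T. Enomoto and M. Izumi \cite{EI16} found the finite characters of $U(A)$ for unital simple $A$, and for stable simple $A$ whose cone of densely defined traces is finite-dimensional. They named non-simple algebras as a further challenge. Semifinite characters were classified for the infinite symmetric group by Vershik and Kerov \cite{VK83} and by A. J. Wassermann \cite{Was81}. For $U(\infty)$ and the other classical groups they were studied by Boyer \cite{Boy83,Boy87,Boy92}, and we claim no novelty in the special case $A=\KK$. We know of no earlier classification of semifinite characters for general stable $A$, even for simple ones.

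Here we solve the whole problem for every stable $A$, see Theorem \ref{main}. The traceable factor representations of $U(A)$ are exactly the tensor products
$$\pi_\om\otimes S_{\theta^+}\otimes\overline{S_{\theta^-}}.$$
The first factor is a finite factor representation. It is determined by a homomorphism $\om$ from $K_0^+(A)$ to the semigroup of Voiculescu functions. Each of the other two is a finite tensor product of Schur functors of traceable factor representations of the algebra $A$. There is one constraint: $\om$ defines two ideals $J^\pm(\om)$ of $A$, and the representations entering $S_{\theta^\pm}$ must not vanish on $J^\pm(\om)$. Nothing is assumed about the ideals or the traces of $A$. Stability is essential for the proof, and unital algebras are not treated.

We use three known tools: Wassermann's restriction of traces to ideals \cite{Was81}, the semifinite ring theorem of Vershik and Kerov \cite{VK83}, and Boyer's lemma \cite{Boy83}. See \cite{Saf21a} for their combinatorial form. Our graph has infinite levels, so we prove the versions that we need. We also remove a \textit{flange} from a diagram in order to compare a semifinite trace with a finite one, as was done for the Young graph in \cite{Was81} and for the zigzag graph in \cite{Saf21b}. In those graphs the flange eventually stays fixed. In ours it keeps branching along the Bratteli diagram of $A$. The main point is that this branching separates from the rest of the diagram (Lemma \ref{branching}) and is governed by the crossed product of a tensor power of $A$ by a finite permutation group.

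\subsection{Organization of the paper}
Section \ref{sec graph} defines the branching graph of $U(A)$. Section \ref{sec harm} translates characters into harmonic functions and attaches the parameter $\om$ to each of them. Flanges are studied in Section \ref{sec flanges}, and harmonic functions on the graph formed by the flanges are found in Section \ref{sec wreath}. Section \ref{sec main} contains the classification and some examples.

\section{The branching graph of $U(A)$}\label{sec graph}

\subsection{Signatures}
Let $\GT_N$ be the set of signatures $\la=(\la_1\geq\ldots\geq\la_N)\in\Z^N$. We denote by $V_\la$ the corresponding irreducible representation of $U(N)$, by $s_\la$ its character and by $\Dim\la$ its dimension. We put $|\la|=\sum\la_j$. The \textit{column function} of $\la$ is
$$h_\la(x)=\#\{j\mid\la_j\geq x\},\qquad x\in\Z.$$
For $\tau\in\GT_{N+1}$ the restriction of $V_\tau$ contains $V_\la$ if and only if $h_\tau-h_\la$ takes only the values $0$ and $1$. The multiplicity is then one, and we write $\la\nearrow\tau$.

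For $\mu\in\GT_M$ and $\tau\in\GT_{N+M}$ let $c^\tau_{\la\mu}=c^\tau_{\mu\la}$ be the multiplicity of $V_\la\boxtimes V_\mu$ in $V_\tau$. We use three standard facts. Adding a constant to all coordinates reduces them to properties of skew Schur functions \cite[Chapter I]{Mac95}.
\begin{enumerate}[label=(S\arabic*),leftmargin=7ex]
\item $\sum_\mu c^\tau_{\la\mu}s_\mu(z_1,\ldots,z_M)$ is the sum of the monomials $\prod_k z_k^{|\la^{(k)}|-|\la^{(k-1)}|}$ over all paths $\la=\la^{(0)}\nearrow\ldots\nearrow\la^{(M)}=\tau$.
\item If such a path exists, then $c^\tau_{\la\xi}>0$ for the signature $\xi$ whose column function is the non-increasing rearrangement of $h_\tau-h_\la$. It corresponds to the leading monomial in (S1).
\item Let $\eta$ be a partition. The multiplicity of $V_\xi$ in $V_\mu\otimes V_\eta$ is the coefficient of $s_\eta$ in $s_{\xi/\mu}$. If it is positive, then $\xi_j\geq\mu_j$, $|\xi|-|\mu|=|\eta|$, and Weyl's inequalities $\xi_{p+j}\leq\mu_{p+1}+\eta_j$ hold.
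\end{enumerate}

\subsection{The graph}
Put $G=U(A)$. Let $X_n$ label the simple summands of $A_n$, and let $e_i\in K_0^+(A)$ be the class of a minimal projection of the summand $i$. For $n\leq n'$ we denote by $m_{ij}$ the multiplicities of the embedding $A_n\subset A_{n'}$, so that $e_i=\sum_{j\in X_{n'}}m_{ij}e_j$.

Since $A$ is stable, for every $N\geq0$ the algebra $\bigoplus_{i\in X_n}M_N(\CC)$ embeds into $\bigcup_k A_k$ with minimal projections of classes $e_i$. Such an embedding is unique up to conjugation by $G$, and it extends from $N$ to $N+1$. Thus we get subgroups
$$K_{n,N}=U(N)^{X_n}\subset H_n=U(\infty)^{X_n}\subset G.$$
We may choose them so that $U(A_n)\subset K_{n,N}$ for large $N$.

The pairs $(n,N)$ are called \textit{levels}. We say that $(n',N')$ lies above $(n,N)$ if $n\leq n'$ and $N\sum_im_{ij}\leq N'$ for all $j\in X_{n'}$. In this case $K_{n,N}$ is conjugate to the block-diagonal subgroup of $K_{n',N'}$ with multiplicities $m_{ij}$. The levels form a directed set.

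\begin{definition}
The graph $\Ga$ has the vertex set $\GT_N^{X_n}$ on the level $(n,N)$. If $\tau$ lies on a level above that of $\la$, then $\dim(\la,\tau)$ is the multiplicity of $V_\la$ in the restriction of $V_\tau$, and we write $\la\leq\tau$ if it is positive. The \textit{sheet} $\Ga_n$ is the union of the levels $(n,N)$, $N\geq0$.
\end{definition}

The sheet $\Ga_n$ is the branching graph of $H_n$. Inside a sheet the symbols $\nearrow$, $\Dim$ and $c^\tau_{\la\mu}$ refer to the product groups.

\section{Semifinite harmonic functions}\label{sec harm}

\subsection{Harmonic functions and traces}
This subsection applies to $\Ga$, to its sheets, and to the Bratteli diagram of any AF-algebra. We agree that $0\cdot\infty=0$.

An \textit{ideal} is a set $I$ of vertices such that $\la\in I$ and $\tau\geq\la$ imply $\tau\in I$. A function $\ph\colon I\to[0,+\infty]$ is \textit{harmonic} if
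$$\ph(\la)=\sum_\tau\dim(\la,\tau)\ph(\tau),$$
where $\tau$ runs over any fixed level above that of $\la$. For an arbitrary vertex $\la$, the same sum taken over $\tau\in I$ increases with the level. Its limit $\Ext\ph(\la)$ is the least harmonic extension of $\ph$ to the whole graph. A finite non-zero harmonic function on $I$ is \textit{extreme} if every harmonic function on $I$ dominated by it is proportional to it.

\begin{definition}
A harmonic function on the whole graph is \textit{indecomposable} if it equals $\Ext\ph$ for an extreme function $\ph$ on some ideal.
\end{definition}

\begin{lemma}[cf. {\cite{Was81}, \cite[Theorem 3.14]{Saf21a}}]\label{ext}
Let $\ph$ be indecomposable and not identically zero on an ideal $I'$. Then $\ph=\Ext(\ph|_{I'})$. If $\ph$ is finite on $I'$, then $\ph|_{I'}$ is extreme.
\end{lemma}
\begin{proof}
Let $\ph=\Ext(\ph|_I)$ with $\ph|_I$ extreme. Then $\ph$ is positive at some vertex of $I\cap I'$. The function $\Ext(\ph|_{I'})\leq\ph$ is proportional to $\ph$ on $I$ and agrees with it at that vertex. Hence it equals $\ph$ on $I$, and therefore everywhere.

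Now let $\ph|_{I'}=\ph_1+\ph_2$ be finite. We have $\Ext\ph_1+\Ext\ph_2=\ph$, so $\Ext\ph_k=c_k\ph$ on $I$ with $c_1+c_2=1$. Extending from $I$, we get $\Ext\ph_k\geq c_k\ph$ everywhere. On $I'$ both inequalities must be equalities.
\end{proof}

In particular, if an indecomposable function is non-zero on each of two ideals, then it is non-zero on their intersection.

Let $\pi$ be a representation of $G$ in a von Neumann algebra with a faithful normal semifinite trace $\Tr$. Let $p_\la$ be a minimal projection of type $\la$ in the convolution algebra of $K_{n,N}$. Then $\ph(\la)=\Tr\pi(p_\la)$ is harmonic. For an ideal $I$ we denote by $z_I$ the supremum of the isotypic projections of $\pi$ of the types $\la\in I$.

\begin{proposition}\label{dictionary}
Suppose that $\ph$ is finite and non-zero on $I$. Then $\pi$ is a factor representation if and only if $z_I=1$ and $\ph|_I$ is extreme. The map $\pi\mapsto\ph$ is a bijection between quasi-equivalence classes of traceable factor representations and indecomposable harmonic functions taken up to a positive constant. The same holds for an AF-algebra and its Bratteli diagram.
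\end{proposition}
\begin{proof}
This is the standard correspondence between traces and traceable representations, see \cite[Chapter 6]{Dix77} and \cite{SV75}, and we only recall the argument. Along a cofinal chain of nested subgroups the sums of the isotypic projections from $I$ increase, so $z_I$ is central in $\pi(G)''$. Suppose that $z_I=1$. Then $\ph=\Ext(\ph|_I)$ by normality, and the matrix blocks labelled by $I$ span a weakly dense $*$-algebra of trace class elements. Harmonic functions on $I$ dominated by $\ph$ are the traces on this algebra dominated by $\Tr$. These are the functionals $\Tr(h\,\cdot)$ with $h$ central in $\pi(G)''$ and $0\leq h\leq1$. Conversely, a finite harmonic function on $I$ turns the span of these blocks, modulo null vectors, into a Hilbert algebra. The left action of $G$ on its completion recovers $\pi$ up to quasi-equivalence.
\end{proof}

\subsection{Finite characters and their supports}
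Let $\Omega$ be the multiplicative semigroup of \textit{Voiculescu functions}
$$\Phi(z)=z^s\,\Phi^+(z)\,\Phi^-(z^{-1}),\qquad \Phi^\pm(z)=e^{\gamma^\pm(z-1)}\prod_k\frac{1+\beta_k^\pm(z-1)}{1-\alpha^\pm_k(z-1)},\qquad |z|=1.$$
Here $s\in\Z$, $\gamma^\pm\geq0$, and the sequences $\alpha^\pm_k\geq0$ and $0\leq\beta_k^\pm<1$ are summable.

\begin{theorem}[\cite{Edr53,Voi76,VK82,Boy83}]\label{EV}
Let $\Phi$ be a continuous function on the circle with $\Phi(1)=1$. The function $\det\Phi(u)$ is positive definite on $U(\infty)$ if and only if $\Phi\in\Omega$. In this case it is the normalized trace of a finite factor representation.
\end{theorem}

We call $\Phi$ \textit{$(+)$-finite} if $\gamma^+=0$ and only finitely many $\alpha_k^+,\beta_k^+$ are non-zero. In this case we put
$$p=\#\{k\mid\alpha_k^+>0\},\qquad b=s+\#\{k\mid\beta_k^+>0\}.$$
We define \textit{$(-)$-finite} functions in the same way, and for them we put
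$$r=\#\{k\mid\alpha_k^->0\},\qquad a=s-\#\{k\mid\beta_k^->0\}.$$
The \textit{hook} of $\Phi$ consists of the signatures $\la\in\GT_N$, $N\geq 0$, such that
\begin{equation}\label{hook}
\la_j\leq b\ \text{ for }j>p,\qquad\qquad\la_j\geq a\ \text{ for }j\leq N-r.
\end{equation}
Here and below, everything that involves $p,b$ is omitted if $\Phi$ is not $(+)$-finite, and everything that involves $r,a$ is omitted if $\Phi$ is not $(-)$-finite. Passing to dual representations replaces $\Phi(z)$ by $\Phi(z^{-1})$ and exchanges the two signs.

\begin{lemma}\label{support}
The coefficient of $s_\la$ in $\det\Phi(u)$ is positive if and only if $\la$ lies in the hook.
\end{lemma}
\begin{proof}
By the Cauchy identity and the hook theorem \cite{BR87}, $\det\Phi^+(u)$ contains $s_\mu$ exactly for the partitions $\mu$ of length at most $N$ with $\mu_{p+1}\leq b-s$. Likewise $\det\Phi^-(u)$ contains $s_\nu$ exactly when $\nu_{r+1}\leq s-a$. So $s_\la$ occurs in $\det\Phi(u)$ if and only if $V_\la\subset\det^s\otimes V_\mu\otimes V_\nu^*$ for such $\mu$ and $\nu$. This inclusion implies
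\begin{equation}\label{sandwich}
-\nu_{N+1-j}\leq\la_j-s\leq\mu_j,
\end{equation}
and hence \eqref{hook}. Conversely, if \eqref{hook} holds, take for $\mu$ and $\nu$ the positive and the negative parts of $\la-s$. Then $V_\la$ is the highest component of the product.
\end{proof}

The lemma shows that $(\pm)$-finiteness and the numbers $p,b,r,a$ do not depend on the way $\Phi$ is factored. A product is $(\pm)$-finite if and only if both factors are.

\begin{definition}
Let $\om\colon K_0^+(A)\to\Omega$ be a homomorphism of monoids. We denote by $J^\pm(\om)$ the closed ideal of $A$ whose projections are those $e$ for which $\om([e])$ is $(\pm)$-finite. We define a function $\chi_\om$ on $G$ by
$$\chi_\om(u)=\prod_{i\in X_n}\det\om(e_i)(u_i),\qquad u=(u_i)\in U(A_n).$$
\end{definition}

The restriction of $\chi_\om$ to each $H_n$ is an outer product of finite characters, so it is an extreme normalized positive definite class function. Hence so is $\chi_\om$. Let $\pi_\om$ be its finite factor representation and $\ph_\om$ its harmonic function. Note that $\ph_\om$ is indecomposable on every sheet. Its support $Y_n$ in $\Ga_n$ consists of the vertices whose components lie in the hooks of the functions $\om(e_i)$.

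\subsection{The ring theorem}
A harmonic function $\ph$ on $\Ga$ may be viewed as a family of formal representations $\sum\ph(\la)V_\la$ that is compatible with restriction. We will restrict such sums to subgroups and tensor them with ordinary representations.

By stability, any two groups $K_{n,N}$ and $K_{n',M}$ can be placed in $G$ with orthogonal supports, uniquely up to conjugation. We denote by $\ph(\la\cdot\mu)$ the multiplicity of $V_\la\boxtimes V_\mu$ in the restriction of $\ph$ to their product. It is harmonic in each variable, and
\begin{equation}\label{product}
\sum_\mu\Dim\mu\cdot\ph(\la\cdot\mu)=\ph(\la),\qquad\qquad\ph(\la\cdot\mu)=\sum_\tau c^\tau_{\la\mu}\ph(\tau).
\end{equation}
In the first formula $\mu$ runs over one level. In the second one $\la$ and $\mu$ lie in the same sheet.

\begin{proposition}[cf. \cite{VK83}]\label{ring}
For every indecomposable harmonic function $\ph$ on $\Ga$ there is a unique homomorphism $\om\colon K_0^+(A)\to\Omega$ such that
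$$\ph(\la\cdot\mu)=\ph(\la)\ph_\om(\mu)\qquad\text{whenever }\ph(\la)<+\infty.$$
\end{proposition}
\begin{proof}
The function $\la\mapsto\ph(\la\cdot\mu)$ is harmonic and dominated by $\ph$. By Lemma \ref{ext} it equals $\ph'(\mu)\ph$ on the ideal where $\ph$ is finite, for some number $\ph'(\mu)$. The function $\ph'$ is harmonic, and by \eqref{product} it defines a normalized positive definite class function $\chi$ on $G$.

For large $n$ the sheet $\Ga_n$ contains a vertex $\la$ with $0<\ph(\la)<+\infty$. For $\mu,\mu'\in\Ga_n$ we compute the multiplicity of $V_\la\boxtimes V_\mu\boxtimes V_{\mu'}$ in two ways:
$$\ph(\la)\ph'(\mu\cdot\mu')=\sum_\tau c^\tau_{\mu\mu'}\ph(\la\cdot\tau)=\sum_\tau c^\tau_{\la\mu}\ph(\tau\cdot\mu')=\ph(\la)\ph'(\mu)\ph'(\mu').$$
Thus $\chi(u\oplus v)=\chi(u)\chi(v)$ on $H_n$. Diagonalizing, we get $\chi(u)=\prod_i\det\Phi_i(u_i)$, and $\Phi_i\in\Omega$ by Theorem \ref{EV}. Comparison of two sheets gives $\Phi_i=\prod_j\Phi_j^{m_{ij}}$. So $e_i\mapsto\Phi_i$ extends to a homomorphism $\om$, and $\chi=\chi_\om$.
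\end{proof}

We call $\om$ the \textit{multiplier} of $\ph$. The multiplier of $\ph_\om$ is $\om$. In particular, $\ph_\om(\si\cdot\si')>0$ for $\si,\si'\in Y_n$, so any two vertices of $Y_n$ have a common upper bound in $Y_n$.

\section{Hooks and flanges}\label{sec flanges}

In this section $\om$ is fixed.

\subsection{The flange graph}
Let $\La_n$ be the set of tuples of partitions $\eta=(\eta_i^+,\eta_i^-)_{i\in X_n}$. The \textit{degree} of $\eta$ is the pair $\deg\eta=(\sum_i|\eta_i^+|,\sum_i|\eta_i^-|)$. Degrees and inclusions of tuples are compared componentwise. For a tuple of vector spaces $E=(E_i^\pm)$ we put
$$T_\eta(E)=\bigotimes_{i\in X_n}S_{\eta_i^+}(E_i^+)\otimes S_{\eta_i^-}(E_i^-),$$
where $S_\mu$ is the Schur functor. For $\eta'\in\La_{n'}$, $n'\geq n$, we define numbers $\dim(\eta,\eta')$ by the isomorphism of functors
\begin{equation}\label{functors}
T_{\eta'}(mE)\cong\bigoplus_{\eta\in\La_n}T_\eta(E)^{\oplus\dim(\eta,\eta')},\qquad(mE)_j^\pm=\bigoplus_i(E_i^\pm)^{\oplus m_{ij}}.
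\end{equation}
They vanish unless $\deg\eta=\deg\eta'$. So the tuples of a given degree $d$ form a Bratteli diagram $\La^d$, which we call the \textit{flange graph}.

Taking $E_i^+=\CC^N$ and $E_i^-=(\CC^N)^*$, we get a representation $T_\eta$ of $K_{n,N}$. The formula $S_\mu(E\oplus Z)=\bigoplus_{\zeta\subset\mu}S_\zeta(E)\otimes S_{\mu/\zeta}(Z)$ has two consequences.
\begin{enumerate}[label=(T\arabic*),leftmargin=7ex]
\item The restriction of $T_{\eta'}$ to $K_{n,N}$ is the sum of $\bigoplus_\eta T_\eta^{\oplus\dim(\eta,\eta')}$ and of some $T_\eta$ such that $\dim(\eta,\eta'')>0$ for some $\eta''\subsetneq\eta'$.
\item If $\dim(\eta,\eta')>0$ and $\zeta\subset\eta$, then $\dim(\zeta,\zeta')>0$ for some $\zeta'\subset\eta'$.
\end{enumerate}
To get the second one, replace each $E_i^\pm$ in \eqref{functors} by $E_i^\pm\oplus\CC^L$ with $L$ large.

\subsection{Cores and flanges}

\begin{definition}
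Let $\Phi\in\Omega$ and $\la\in\GT_N$. The \textit{core} $\la^\circ$ is obtained from $\la$ by replacing $\la_j$ with $\min(\la_j,b)$ for $j>p$ and with $\max(\la_j,a)$ for $j\leq N-r$. The \textit{flange} of $\la$ is the pair of partitions
$$\ka^+_k=\max(\la_{p+k}-b,0),\qquad\ka^-_k=\max(a-\la_{N-r+1-k},0),$$
where $\ka^\pm$ is empty if $\Phi$ is not $(\pm)$-finite. For a vertex $\la\in\Ga_n$ we apply this to the $i$-th component with $\Phi=\om(e_i)$. This gives $\la^\circ\in Y_n$ and $\fl\la\in\La_n$.
\end{definition}

A vertex is determined by its core $\si$ and its flange $\ka$, and we denote it by $\si+\ka$. Let $I_\ka\subset Y_n$ be the set of cores of the vertices with flange $\ka$. A tuple $\ka$ occurs as a flange if and only if $\ka_i^\pm$ is empty whenever $\om(e_i)$ is not $(\pm)$-finite. We denote the set of such tuples by $F$. Its part $F^d$ of degree $d$ is an ideal of $\La^d$.

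\begin{lemma}\label{tensor}
The multiplicity of $V_\la$ in $\ph_\om\otimes T_\eta$ is zero unless $\fl\la\subset\eta$. If $\fl\la=\eta$, it equals $\ph_\om(\la^\circ)$.
\end{lemma}
\begin{proof}
It is enough to consider one component. The multiplicity is a sum over $\mu$ in the hook and over $\xi$ such that $V_\xi\subset V_\mu\otimes V_{\eta^+}$ and $V_\xi\subset V_\la\otimes V_{\eta^-}$. By (S3), $\la_{p+k}\leq\xi_{p+k}\leq b+\eta_k^+$. This and the dual inequality give the first claim.

Since $\mu$ satisfies \eqref{hook} and $\xi_j\geq\la_j,\mu_j$, we have
$$\xi_j-\mu_j\geq\max(\la_j-\la_j^\circ,0),\qquad\xi_j-\la_j\geq\max(\la_j^\circ-\la_j,0).$$
If $\fl\la=\eta$, then both sides of the first inequality sum to $|\eta^+|$ and both sides of the second one sum to $|\eta^-|$. So these are equalities, that is, $\mu=\la^\circ$ and $\xi_j=\max(\la_j,\la_j^\circ)$. The skew shape $\xi/\mu$ is $\eta^+$, and $\xi/\la$ is $\eta^-$ rotated by $180^\circ$. Both multiplicities equal one by (S3).
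\end{proof}

The next lemma separates the branching of flanges from that of cores.

\begin{lemma}\label{branching}
Let $\la$ be a vertex and let $(n',N')$ be a level above it.
\begin{enumerate}
\item If $\tau\geq\la$, then $\dim(\fl\la,\zeta)>0$ for some $\zeta\subset\fl\tau$. In particular, $\deg\fl\la\leq\deg\fl\tau$, and $\fl\la\subset\fl\tau$ if $\la$ and $\tau$ lie in the same sheet.
\item If $\ka\in\La_{n'}$ and $\deg\ka=\deg\fl\la$, then
\begin{equation}\label{key}
\sum_{\tau\colon\fl\tau=\ka}\dim(\la,\tau)\,\ph_\om(\tau^\circ)=\dim(\fl\la,\ka)\,\ph_\om(\la^\circ),
\end{equation}
where $\tau$ lies on the level $(n',N')$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) By Lemma \ref{tensor}, $V_\tau$ occurs in $\ph_\om\otimes T_{\fl\tau}$. By (T1), $V_\la$ occurs in $\ph_\om\otimes T_\eta$, where $\dim(\eta,\eta'')>0$ for some $\eta''\subset\fl\tau$. Then $\fl\la\subset\eta$, and (T2) applies.

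2) We compute the multiplicity of $V_\la$ in the restriction of $\ph_\om\otimes T_\ka$ in two ways. If we restrict the two factors first, then (T1) and Lemma \ref{tensor} give the right-hand side. If we decompose the product first, then only $\tau\geq\la$ with $\fl\tau\subset\ka$ contribute. By 1) they have $\fl\tau=\ka$, and Lemma \ref{tensor} gives the left-hand side.
\end{proof}

\subsection{Removing the flange}

\begin{lemma}\label{layer}
Let $\ka\in F\cap\La_n$.
\begin{enumerate}
\item If $\si\in I_\ka$ and $\si\leq\si'\in Y_n$, then $\si'\in I_\ka$. The map $\si\mapsto\si+\ka$ preserves edges and paths in both directions, and
$$c^{\si'+\ka}_{\si+\ka,\,\mu}=c^{\si'}_{\si\mu}\qquad\text{for }\si,\si'\in I_\ka,\ \mu\in\Ga_n.$$
\item If $\eta\subset\ka$, then $I_\ka\subset I_\eta$. Suppose that $\eta'\subset\ka$ is obtained from $\eta$ by adding one box, $\si\in I_\ka$ and $\si\nearrow\si'\in Y_n$. Then $\si+\eta\nearrow\si'+\eta'$.
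\end{enumerate}
\end{lemma}
\begin{proof}
1) Consider the difference $h_{\si+\ka}(x)-h_\si(x)$ in one component. For $x>b$ it is the length of the column $x-b$ of $\ka^+$. For $x\leq a$ it is minus the length of the column $a+1-x$ of $\ka^-$. Otherwise it is zero. It does not depend on $\si$ or on $N$. Hence for $\si,\si'\in I_\ka$ we have $\si\nearrow\si'$ if and only if $\si+\ka\nearrow\si'+\ka$.

Now \eqref{key} for the level $(n,N+1)$ says that $\ph_\om(\si)$ is the sum of $\ph_\om(\si')$ over the upper neighbours $\si'\in I_\ka$ of $\si$. By harmonicity these are all its upper neighbours in $Y_n$. By Lemma \ref{branching}, a path between two vertices with flange $\ka$ consists of such vertices. So paths from $\si$ to $\si'$ correspond bijectively to paths from $\si+\ka$ to $\si'+\ka$. The increments of $|\cdot|$ are preserved, and (S1) gives the last claim.

2) Shortening the rows of the flange to those of $\eta$ gives a signature with the same core. This is the first claim. Let the new box lie in the column $x$. If it belongs to $\ka^+$, then $h_\si(x)=h_{\si'}(x)=p$, and adding it changes the increment of the column function at $x$ from $0$ to $1$. If it belongs to $\ka^-$, then $h_\si(x)=N-r$ and $h_{\si'}(x)=N+1-r$, and the increment changes from $1$ to $0$. The other increments stay the same.
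\end{proof}

The following statement is a version of Boyer's lemma \cite[Theorem 1.10]{Boy83}.

\begin{lemma}\label{boyer}
Let $\ph$ be harmonic on $\Ga_n$, let $\si_0\in I_\ka$ and $C>0$. Suppose that $\ph(\si+\ka)=C\ph_\om(\si)$ for all $\si\in Y_n$ with $\si\geq\si_0$. Then $\ph(\la)=+\infty$ for every $\la\in\Ga_n$ with $\fl\la\subsetneq\ka$.
\end{lemma}
\begin{proof}
Put $\eta=\fl\la$ and take $\si\in Y_n$ above $\si_0$ and $\la^\circ$. Then $\si+\eta\geq\la$. Fix a way of obtaining $\ka$ from $\eta$ by adding $k\geq1$ boxes one at a time. Consider a path of length $L$ in $Y_n$ from $\si$ to some $\si'$. By Lemma \ref{layer}, each choice of the $k$ steps at which the boxes are added turns it into a path from $\si+\eta$ to $\si'+\ka$. All these paths are distinct. Therefore
$$\ph(\la)\geq\ph(\si+\eta)\geq\binom Lk\sum_{\si'}\dim(\si,\si')\,C\ph_\om(\si')=\binom LkC\ph_\om(\si),$$
and $L$ is arbitrary.
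\end{proof}

\subsection{The finiteness ideal}

\begin{proposition}\label{structure}
Let $\ph$ be an indecomposable harmonic function on $\Ga$ with multiplier $\om$, and let $\la\in\Ga_n$ be such that $0<\ph(\la)<+\infty$.
\begin{enumerate}
\item The ratio $\ph(\tau)/\ph_\om(\tau^\circ)$ is the same for all $\tau\in\Ga_n$ with $\tau\geq\la$ and $\fl\tau=\fl\la$.
\item If $\tau\in\Ga_n$ and $\fl\tau\subsetneq\fl\la$, then $\ph(\tau)=+\infty$.
\item If $\tau\in\Ga$, $\tau\geq\la$ and $\deg\fl\tau\neq\deg\fl\la$, then $\ph(\tau)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\la$ lie on the level $(n,N)$, and put $\Sigma=\{\tau\in\Ga_n\mid\tau\geq\la,\ \ph(\tau)>0\}$.

\textit{The first step.} We show that the vertices of $\Sigma$ have only finitely many flanges. Fix a component $i$ such that $\om(e_i)$ is $(+)$-finite. By duality it suffices to prove that in this component
\begin{equation}\label{bound}
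h_\tau(x)-p\leq h_\la(x)\qquad\text{for all }x>b\text{ and }\tau\in\Sigma.
\end{equation}
Put $L=N+p+1$ and take $\mu\in Y_n$ whose $i$-th component is $(b,\ldots,b)\in\GT_L$. By Proposition \ref{ring}, $\ph(\tau\cdot\mu)>0$, so some vertex of $\Sigma$ lies above both $\tau$ and $\mu$. We may replace $\tau$ by this vertex. Then $h_\tau(x)-h_\la(x)\geq L-N>p$ for all $x\leq b$.

Suppose that \eqref{bound} fails. Then $h_\tau(x)-h_\la(x)>p$ also for some $x>b$. Apply (S2) in every component. It gives a vertex $\xi$ with $c^\tau_{\la\xi}>0$ whose $i$-th component satisfies $h_\xi(b+1)>p$. Thus $\xi\notin Y_n$, and
$$0<\ph(\tau)\leq\ph(\la\cdot\xi)=\ph(\la)\ph_\om(\xi)=0,$$
which is a contradiction.

\textit{The second step.} Choose $\si_0+\ka\in\Sigma$ with $\ka$ maximal by inclusion. For $\si\in I_\ka$ put $f(\si)=\ph(\si+\ka)$. Let $\si,\si_1\in Y_n$ lie above $\si_0$. By maximality, only vertices with flange $\ka$ contribute to the sum \eqref{product} for $\ph((\si+\ka)\cdot\si_1)$. So Proposition \ref{ring} and Lemma \ref{layer} give
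$$f(\si)\,\ph_\om(\si_1)=\sum_{\si'\in I_\ka}c^{\si'}_{\si\si_1}f(\si').$$
The right-hand side is symmetric in $\si$ and $\si_1$. Hence $f=C\ph_\om$ on the vertices of $Y_n$ above $\si_0$, with $C>0$. By Lemma \ref{boyer}, $\ph$ is infinite at all vertices of $\Ga_n$ whose flange is strictly contained in $\ka$. Since $\fl\la\subset\ka$ and $\ph(\la)$ is finite, $\fl\la=\ka$. So we could have taken $\si_0=\la^\circ$. This proves 1) and 2).

\textit{The third step.} Let $\tau$ be as in 3) and suppose that $\ph(\tau)>0$. By Lemma \ref{branching}, $\dim(\fl\la,\zeta)>0$ for some $\zeta\subsetneq\fl\tau$. By \eqref{key} there is a vertex $\tau'\geq\la$ with flange $\zeta$ on the level of $\tau$. Part 2), applied to $\tau$ in place of $\la$, gives $\ph(\tau')=+\infty$. This contradicts $\ph(\tau')\leq\ph(\la)$.
\end{proof}

\section{Harmonic functions on the flange graph}\label{sec wreath}

\subsection{The algebra of the flange graph}
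Fix a degree $d=(d^+,d^-)$. Let $\overline A$ be the conjugate algebra of $A$, and put
$$C=A^{\otimes d^+}\otimes\overline A{}^{\otimes d^-},\qquad \mathfrak S=\mathfrak S_{d^+}\times\mathfrak S_{d^-},\qquad D=C\rtimes\mathfrak S,$$
where the symmetric groups permute the tensor factors. The same construction applied to $A_n$ gives finite-dimensional algebras $C_n$ and $D_n$. By Schur--Weyl duality for wreath products \cite[Chapter I, Appendices A and B]{Mac95}, the simple $D_n$-modules are labelled by the tuples $\eta\in\La_n$ of degree $d$, and their spaces of $\mathfrak S$-invariants are given by the functors $T_\eta$. The Bratteli diagram of $D$ is therefore $\La^d$. The ideal $F^d$ corresponds to
\begin{equation}\label{ideal}
\Bigl(J^+(\om)^{\otimes d^+}\otimes\overline{J^-(\om)}{}^{\otimes d^-}\Bigr)\rtimes\mathfrak S.
\end{equation}

Let $R$ be a traceable factor representation of $D$ with harmonic function $\psi$. An element $u\in G$ defines the multiplier $u^{\otimes d^+}\otimes\overline u{}^{\otimes d^-}$ of $D$. It commutes with $\mathfrak S$, so we get a representation $\rho_R$ of $G$ on the $\mathfrak S$-invariant vectors. It takes values in a corner of the factor $R(D)''$.

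Let $P$ be the unit of the subalgebra that defines $K_{n,N}$. Decompose the space of $\rho_R$ according to the numbers of tensor factors of each sign that lie under $P$. The part under $P^{\otimes d^+}\otimes\overline P{}^{\otimes d^-}$ is a sum of representations $T_\eta$ of degree $d$, and the other parts involve only smaller degrees. With multiplicities measured by the trace, we get
\begin{equation}\label{rho}
\rho_R|_{K_{n,N}}=\bigoplus_{\deg\eta=d}\psi(\eta)\,T_\eta\ \oplus\ (\text{multiples of }T_\eta\text{ of smaller degree}).
\end{equation}

\subsection{Traces on $D$}
Let $\Ch(A)$ be the set of quasi-equivalence classes of traceable factor representations of $A$. For each $t\in\Ch(A)$ choose a representative $\pi_t$ on a space $\mathcal H_t$, irreducible if $t$ is of type I. It defines a representation of $G$, which we also denote by $\pi_t$.

\begin{definition}
An \textit{$A$-diagram} $\theta$ is a finitely supported function on $\Ch(A)$ whose value $\theta(t)$ is a partition if $t$ is of type I and a non-negative integer if $t$ is of type II. We denote by $|\theta|$ the sum of the sizes of the partitions and of the integers, and we put
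$$S_\theta=\bigotimes_{t\text{ of type I}}S_{\theta(t)}(\pi_t)\ \otimes\bigotimes_{t\text{ of type II}}\pi_t^{\otimes\theta(t)}.$$
We say that $\theta$ is \textit{carried} by an ideal $J$ if $\pi_t(J)\neq0$ for all $t$ in the support of $\theta$.
\end{definition}

\begin{proposition}\label{wreath}
The quasi-equivalence classes of traceable factor representations of $D$ correspond bijectively to the pairs of $A$-diagrams $(\theta^+,\theta^-)$ with $|\theta^\pm|=d^\pm$. Each class contains a representation $R$ with $\rho_R\cong S_{\theta^+}\otimes\overline{S_{\theta^-}}$. Its harmonic function is non-zero on $F^d$ if and only if $\theta^\pm$ is carried by $J^\pm(\om)$ for both signs.
\end{proposition}

The proof is Mackey's analysis for a finite group, together with a check that traceability passes between $C$ and $D$. For this check we use the incomparability theorem of Lorenz and Passman \cite{LP79}: \textit{if a finite group $\mathfrak S$ acts on a unital ring $B$ and $Q\subsetneq Q'$ are prime ideals of $B\rtimes\mathfrak S$, then $Q\cap B\neq Q'\cap B$.} The conclusion holds for an arbitrary ideal $Q'\supsetneq Q$ as well, because an ideal maximal among those that contain $Q'$ and meet $B$ in $Q\cap B$ would be prime.

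\begin{proof}
The case $d=(0,0)$ is trivial, so let $k=d^++d^->0$. Let $R$ generate a factor $M$ with trace $\Tr$.

\textit{The first step.} Apply the incomparability theorem to the unitization of $C$, to the kernel of $R$, and to the ideal of elements with trace class image. It shows that $R(C)$ contains a non-zero trace class element. A projection that lies in the closure of an ideal lies in the ideal itself. Since $C$ is an AF-algebra, we get a minimal projection $f=f_1\otimes\ldots\otimes f_k$ of some $C_n$ with $0<\Tr R(f)<+\infty$.

\textit{The second step.} The $\mathfrak S$-invariant central elements of $R(C)''$ are central in $M$, so they are scalars. Hence the centre of $R(C)''$ is finite-dimensional, and $\mathfrak S$ permutes its minimal projections transitively. Choose one of them, $z$, with $zR(f)\neq0$. The factor $R(C)''z$ is generated by the weak closures $M_1,\ldots,M_k$ of the images of the $k$ tensor factors. They commute, so they are factors.

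We identify $f_l$ with its image in $M_l$. The formula $\Tr_l(x)=\Tr(x\prod_{l'\neq l}f_{l'})$ defines a normal trace on $M_l$ that is finite and non-zero at $f_l$. So the $l$-th copy of $A$ or $\overline A$ acts by a traceable factor representation, and we get classes $t_1,\ldots,t_k\in\Ch(A)$. Applying the uniqueness of the trace on $M_l$ in one variable after another, we obtain
$$\Tr(x_1\cdots x_k)=\mathrm{const}\cdot\Tr_1(x_1)\cdots\Tr_k(x_k)$$
for positive trace class elements $x_l\in M_l$. By Lemma \ref{ext} and Proposition \ref{dictionary}, the representation of $C$ on the range of $z$ is quasi-equivalent to the tensor product of these $k$ representations. In particular, $R(C)''z\cong M_1\,\overline\otimes\ldots\overline\otimes\,M_k$.

\textit{The third step.} Different minimal central projections carry disjoint representations of $C$. So the stabilizer $\mathfrak S'$ of $z$ is the Young subgroup of $\mathfrak S$ that fixes $(t_1,\ldots,t_k)$. The representation $R$ is induced from a representation of $C\rtimes\mathfrak S'$ which generates $zMz$. Thus $zMz$ is a factor direct summand of $(M_1\overline\otimes\ldots\overline\otimes M_k)\rtimes\mathfrak S'$. The latter algebra is a tensor product of algebras $M_t^{\overline\otimes q}\rtimes\mathfrak S_q$, where $M_t$ is the factor of $t$ (or its conjugate) and $q$ is the number of occurrences of $t$ with a given sign.

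If $t$ is of type I, then the permutations are inner and this algebra is $B(\mathcal H_t^{\otimes q})\otimes\CC[\mathfrak S_q]$. Its factor summands are labelled by the partitions of $q$.

If $t$ is of type II, then this algebra is a factor, because every non-trivial permutation is outer. Indeed, suppose that a unitary $w$ implements a permutation sending $1$ to $2$. Cutting by a tensor power of a finite projection, we may assume that $M_t$ is of type II$_1$. Take unitaries $v\in M_t$ tending weakly to zero, and let $v^{(1)}$ and $v^{(2)}$ be their copies in the first two factors. Approximating $w$ in $L^2$ by finite sums of elementary tensors, we see that $\langle wv^{(1)},v^{(2)}w\rangle\to0$. But $wv^{(1)}=v^{(2)}w$ is a unit vector.

Thus $R$ determines a pair $(\theta^+,\theta^-)$ and is determined by it up to quasi-equivalence.

\textit{The fourth step.} Conversely, let $(\theta^+,\theta^-)$ be given. For each sign and each $t$ in the support take the space $\mathcal H_t^{\otimes q}\otimes W$, conjugated for the minus sign. Here $W$ is the irreducible $\mathfrak S_q$-module of shape $\theta^\pm(t)$ if $t$ is of type I, and the regular module if $t$ is of type II. The tensor product of these spaces carries a factor representation of $C\rtimes\mathfrak S'$. Let $R$ be the induced representation of $D$. It is a factor representation, since different cosets of $\mathfrak S'$ give disjoint representations of $C$. Its $\mathfrak S$-invariants are the $\mathfrak S'$-invariants of the inducing space, so $\rho_R\cong S_{\theta^+}\otimes\overline{S_{\theta^-}}$.

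Let us check that $R$ is traceable. For $g\in\mathfrak S$ let $Q_g\subset C$ be the kernel of the translate by $g$ of the product of the $k$ representations. Let $Q'_g\supsetneq Q_g$ be the ideal of elements with trace class image in this translate. The ideals $Q_g$ are prime and form one orbit of a finite group, so there are no strict inclusions between them. Hence $Q'_g\not\subset Q_1$ for every $g$, and $\bigcap_gQ'_g\not\subset Q_1$. If $x$ lies in this intersection and not in $Q_1$, then $R(x^*x)$ has finite non-zero trace.

The last claim of the proposition follows from \eqref{ideal}.
\end{proof}

\section{Characters of $U(A)$}\label{sec main}

\subsection{The classification}

\begin{definition}
A triple $(\om,\theta^+,\theta^-)$ is \textit{admissible} if $\om\colon K_0^+(A)\to\Omega$ is a homomorphism and $\theta^\pm$ are $A$-diagrams carried by $J^\pm(\om)$. For such a triple we put
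$$\Pi(\om,\theta^+,\theta^-)=\pi_\om\otimes S_{\theta^+}\otimes\overline{S_{\theta^-}}.$$
\end{definition}

\begin{theorem}\label{main}
Let $A$ be a stable AF-algebra.
\begin{enumerate}
\item For every admissible triple, $\Pi(\om,\theta^+,\theta^-)$ is a traceable factor representation of $U(A)$. Its character is finite if and only if $|\theta^+|=|\theta^-|=0$.
\item Every traceable factor representation of $U(A)$ is quasi-equivalent to one of these.
\item Distinct admissible triples give disjoint representations.
\end{enumerate}
\end{theorem}

We first classify the harmonic functions. Let $\psi$ be a finite harmonic function on an ideal $\mathcal I$ of $F^d$. Let $\widehat{\mathcal I}$ consist of the vertices $\la\in\Ga$ such that either $\fl\la\in\mathcal I$, or $\deg\fl\la\geq d$ and $\deg\fl\la\neq d$. On this set we put
\begin{equation}\label{formula}
\ph_{\om,\psi}(\la)=\begin{cases}\psi(\fl\la)\,\ph_\om(\la^\circ),&\text{if }\fl\la\in\mathcal I,\\0&\text{otherwise.}\end{cases}
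\end{equation}
By Lemma \ref{branching}, $\widehat{\mathcal I}$ is an ideal of $\Ga$ and $\ph_{\om,\psi}$ is harmonic on it.

If $\psi$ is an indecomposable function on $\La^d$ that is non-zero on $F^d$, we take for $\mathcal I$ the part of $F^d$ where $\psi$ is finite. By Lemma \ref{ext}, $\psi|_{\mathcal I}$ is extreme.

\begin{proposition}\label{harmonic}
The map $(\om,d,\psi)\mapsto\Ext\ph_{\om,\psi}$ is a bijection from the set of triples in which $\psi$ is indecomposable on $\La^d$ and non-zero on $F^d$ onto the set of indecomposable harmonic functions on $\Ga$. The multiplier of $\Ext\ph_{\om,\psi}$ is $\om$.
\end{proposition}
\begin{proof}
\textit{Indecomposability.} Let $\ph'\leq\ph_{\om,\psi}$ be harmonic on $\widehat{\mathcal I}$, and let $\ka\in\mathcal I\cap\La_n$. By Lemma \ref{layer}, the function $\si\mapsto\ph'(\si+\ka)$ on $I_\ka$, extended by zero, is harmonic on the ideal $I_\ka\cup(\Ga_n\setminus Y_n)$ of $\Ga_n$. It is dominated by $\psi(\ka)\ph_\om$, and $\ph_\om$ is indecomposable on $\Ga_n$. By Lemma \ref{ext} it equals $\psi'(\ka)\ph_\om$ for some $\psi'(\ka)\leq\psi(\ka)$. By \eqref{key}, $\psi'$ is harmonic on $\mathcal I$. Hence $\psi'$ is proportional to $\psi$, and $\ph_{\om,\psi}$ is extreme.

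\textit{The multiplier.} For $\ka\in\mathcal I\cap\La_n$, $\si\in I_\ka$ and $\mu\in\Ga_n$, Lemma \ref{layer} gives
$$\ph_{\om,\psi}((\si+\ka)\cdot\mu)=\psi(\ka)\,\ph_\om(\si\cdot\mu)=\ph_{\om,\psi}(\si+\ka)\,\ph_\om(\mu).$$

\textit{Injectivity.} Suppose that two triples give the same function $\ph$. They have the same $\om$. By Lemma \ref{ext}, $\ph$ is positive at some vertex $\la$ that belongs to both ideals $\widehat{\mathcal I}$. So both degrees equal $\deg\fl\la$. By \eqref{key}, every vertex of $\La^d$ above $\fl\la$ is the flange of a vertex above $\la$. So the two functions $\psi$ agree above $\fl\la$, and they coincide by Lemma \ref{ext}.

\textit{Surjectivity.} Let $\ph$ be indecomposable with multiplier $\om$. Take $\nu$ with $0<\ph(\nu)<+\infty$. Put $d=\deg\fl\nu$ and let $\mathcal I_0\subset F^d$ be the ideal generated by $\fl\nu$. By \eqref{key}, every $\ka\in\mathcal I_0$ is the flange of some $\la\geq\nu$, and we set
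$$\psi(\ka)=\ph(\la)/\ph_\om(\la^\circ).$$
This ratio does not change when $\la$ is replaced by a higher vertex of the same sheet with the same flange. This follows from Proposition \ref{structure} if $\ph(\la)>0$, and is obvious if $\ph(\la)=0$. By Lemma \ref{layer}, any two vertices with flange $\ka$ have a common upper bound with flange $\ka$. So $\psi$ is well defined.

By part 3) of Proposition \ref{structure}, $\ph=\ph_{\om,\psi}$ at all vertices above $\nu$. Now \eqref{key} and the harmonicity of $\ph$ show that $\psi$ is harmonic on $\mathcal I_0$. If $\psi'\leq\psi$ is harmonic, then $\ph_{\om,\psi'}\leq\ph$ above $\nu$, and $\psi'$ is proportional to $\psi$ by Lemma \ref{ext}. Thus $\Ext\psi$ is indecomposable on $\La^d$. The indecomposable function attached to $(\om,d,\Ext\psi)$ agrees with $\ph$ above $\nu$, so it equals $\ph$.
\end{proof}

To show that the tensor products are factor representations we need one more lemma. For $\ka\in\La_n$ let $W_\ka$ be the unitary representation $T_\ka(E)$ of $H_n$ with $E_i^+=\ell^2$ and $E_i^-=\overline{\ell^2}$. It is irreducible \cite{Kir73}.

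\begin{lemma}\label{exhaust}
Let $\ka\in F\cap\La_n$. In the representation $\pi_\om\otimes W_\ka$ of $H_n$, let $Z_N$ be the projection onto the sum of the $K_{n,N}$-isotypic components with flange $\ka$. Then $Z_N\to1$ strongly.
\end{lemma}
\begin{proof}
By Lemma \ref{tensor}, only flanges contained in $\ka$ occur in this representation. So by Lemma \ref{branching} the projections $Z_N$ increase, and their limit $Z$ commutes with $H_n$.

For large $N$ let $W^N\subset W_\ka$ be the highest component of the $K_{n,N}$-module $T_\ka$, which is its subspace of traceless tensors. These subspaces increase with $N$. The other components of $T_\ka$ occur in modules $T_\eta$ of smaller degree. So by Lemma \ref{tensor}, $V_{\si+\ka}$ occurs in $\ph_\om\otimes W^N$ with multiplicity $\ph_\om(\si)$.

Fix a unit vector $w\in W^{N_0}$, and let $\tr$ be the normalized trace of $\pi_\om(G)''$. Averaging over $K_{n,N}$, we see that for $N\geq N_0$ the value of the state $\tr\otimes\langle\,\cdot\,w,w\rangle$ at $Z_N$ equals
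\begin{equation}\label{mean}
\sum_{\si\in I_\ka}P_N(\si)\,\frac{\Dim(\si+\ka)}{\Dim\si\cdot\dim W^N},\qquad P_N(\si)=\Dim\si\cdot\ph_\om(\si).
\end{equation}
We will show that the fraction, taken to be zero outside $I_\ka$, tends to $1$ in probability with respect to $P_N$. Then \eqref{mean} tends to $1$, as it is at most $1$. Since $\tr$ is faithful, the range of $Z$ contains all vectors $v\otimes w$. Then $Z=1$, because $W_\ka$ is irreducible.

It suffices to treat one component. Lemma \ref{ext}, evaluated on the level $N=0$, shows that
\begin{equation}\label{typical}
P_N\{\si\geq\si_0\}\to1\qquad\text{for every }\si_0\text{ in the hook}.
\end{equation}
In particular, $P_N(I_\ka)\to1$. In the rest of this proof we put $p=0$ if the function is not $(+)$-finite and $r=0$ if it is not $(-)$-finite. Let $\delta_j=(\si+\ka)_j-\si_j$. Weyl's dimension formula gives
$$\frac{\Dim(\si+\ka)}{\Dim\si}=\prod_{i<j}\Bigl(1+\frac{\delta_i-\delta_j}{\si_i-\si_j+j-i}\Bigr),\qquad\dim W^{N-p-r}=\prod_{p<i<j\leq N-r}\Bigl(1+\frac{\delta_i-\delta_j}{j-i}\Bigr),$$
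and $\dim W^{N-p-r}/\dim W^N\to1$. The first product has boundedly many non-trivial factors with $i\leq p$ or $j>N-r$. By \eqref{typical} their denominators tend to infinity in probability, so they may be dropped. For the remaining pairs $\delta_i\geq\delta_j$. So the logarithms of the two products differ by at most a constant times
$$\sum\frac{\si_i-\si_j}{(j-i)^2},$$
where the sum is over $p<i<j\leq N-r$ such that $\delta_i>0$ or $\delta_j<0$.

By duality it is enough to estimate the terms with a fixed $i$ such that $\delta_i>0$. Then $\si_i=b$. The numbers $y_j=b-\si_j$, $j>p$, are non-negative and non-decreasing. Let $\Delta$ be their sum. As in Lemma \ref{support}, $\si$ is a random component of $\det^s\otimes V_\mu\otimes V_\nu^*$, where $|\nu|$ has mean $N\cdot(\Phi^-)'(1)$. By \eqref{sandwich}, the mean of $\Delta$ is $O(N)$. Fix $L>2i$. By \eqref{typical}, $y_L=0$ with probability tending to $1$. Moreover, $y_j\leq2\Delta/N$ for $j\leq N/2$. Hence, when $y_L=0$,
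$$\sum_{j>i}\frac{y_j}{(j-i)^2}\leq\frac\Delta N\cdot O\Bigl(\frac1L+\frac1N\Bigr).$$
Since $L$ is arbitrary, this sum tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given an admissible triple, put $d=(|\theta^+|,|\theta^-|)$. Let $R$ be the representation from Proposition \ref{wreath} and let $\psi$ be its harmonic function. By Propositions \ref{wreath} and \ref{harmonic}, the assignment $(\om,\theta^+,\theta^-)\mapsto\Ext\ph_{\om,\psi}$ is a bijection onto the indecomposable harmonic functions on $\Ga$ taken up to a constant. This function is proportional to $\ph_\om$ if $d=(0,0)$. Otherwise it is infinite on a level with $N=0$, by Lemma \ref{boyer}. In view of Proposition \ref{dictionary}, it remains to show that $\Pi=\pi_\om\otimes\rho_R$ is a factor representation with this harmonic function.

The representation $\Pi$ takes values in the tensor product of $\pi_\om(G)''$ and a corner of $R(D)''$, and we equip this algebra with the product trace. By \eqref{rho} and Lemma \ref{tensor}, the harmonic function of $\Pi$ equals $\ph_{\om,\psi}$ on $\widehat{\mathcal I}$. It is extreme there, so we only have to check that $z_{\widehat{\mathcal I}}=1$.

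Let $\ka\in\mathcal I\cap\La_n$, and choose nested subgroups $K_{n,N}$ containing $U(A_n)$ for large $N$. The summands of type $\ka$ in \eqref{rho} increase with $N$. On the closure $\mathcal H_\ka$ of their union the group $H_n$ acts by a multiple of $W_\ka$. By Lemma \ref{exhaust}, the range of $z_{\widehat{\mathcal I}}$ contains the tensor product of the space of $\pi_\om$ with $\mathcal H_\ka$. The space $\mathcal H_\ka$ contains all $\mathfrak S$-invariant vectors of type $\ka$ with respect to $D_n$. By Proposition \ref{dictionary} applied to $R$, these vectors for all $\ka\in\mathcal I$ span a dense subspace of the space of $\rho_R$. Thus $z_{\widehat{\mathcal I}}=1$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $A=\KK$, so that $G=U(\infty)$ and $\Ch(A)$ is one point of type I. An admissible triple is a function $\Phi\in\Omega$ and a pair of partitions $\ka=(\ka^+,\ka^-)$, where $\ka^\pm$ may be non-empty only if $\Phi$ is $(\pm)$-finite. By \eqref{formula} and Lemma \ref{boyer}, the corresponding harmonic function on the Gelfand--Tsetlin graph is
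$$\ph(\la)=\begin{cases}\ph_\Phi(\la^\circ),&\text{if }\fl\la=\ka,\\+\infty,&\text{if }\fl\la\subsetneq\ka,\\0&\text{otherwise.}\end{cases}$$
\end{example}

\begin{example}
Let $A$ be simple and not isomorphic to $\KK$. A Voiculescu function is meromorphic on $\CC\setminus\{0\}$, with negative zeros and positive poles. So the order of a given zero or pole of $\om(e)$ is a homomorphism $K_0^+(A)\to\Z_{\geq0}$. It vanishes, because $A$ is simple and has no minimal projections. Therefore
$$\om(e)(z)=z^{s(e)}\exp\bigl(\gamma^+(e)(z-1)+\gamma^-(e)(z^{-1}-1)\bigr),$$
where $s\colon K_0(A)\to\Z$ is a homomorphism and $\gamma^\pm$ are densely defined traces. This is the list of finite characters from \cite[Theorem 1.4]{EI16}, now without the assumption on the dimension of the cone of traces. All points of $\Ch(A)$ are of type II. The ideal $J^\pm(\om)$ equals $A$ if $\gamma^\pm=0$ and is zero otherwise. So the representations with semifinite characters are
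$$\pi_\om\otimes\pi_{t_1}\otimes\ldots\otimes\pi_{t_k}\otimes\overline{\pi_{t'_1}}\otimes\ldots\otimes\overline{\pi_{t'_l}},\qquad k+l>0,$$
where $k=0$ unless $\gamma^+=0$, and $l=0$ unless $\gamma^-=0$.
\end{example}

\begin{example}
Let $A=C(X)\otimes\KK$, where $X$ is the Cantor set. Then $G$ is the group of locally constant maps $X\to U(\infty)$, and $\Ch(A)=X$. A finite measure $\gamma$ on $X$ gives the finite character $\chi_\om(u)=\exp\int\Tr(u(x)-1)\,d\gamma(x)$. The ideal $J^+(\om)$ consists of the functions vanishing on the support of $\gamma$, and $J^-(\om)=A$. Thus $\theta^-$ may place Young diagrams at any finite set of points, while $\theta^+$ must avoid the support of $\gamma$, even if $\gamma$ has no atoms.
\end{example}

\end{document}
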